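\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}{\overline{\Omega}}

\begin{document}

\title{\bf Prescribed boundary singularities for the subcritical Lane--Emden
equation without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $-\Delta u=u^p$ with zero Dirichlet data in a smooth bounded domain of
$\R^N$, $N\ge2$, where $p\ge(N+1)/(N-1)$ is Sobolev subcritical. Song and Zou
recently proved the conjecture of del Pino, Musso and Pacard that there are
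positive very weak solutions blowing up at any given finite set of boundary
points. We give a short proof of this theorem, including the endpoint exponent.
It rests on a mean value inequality and the Leray--Schauder fixed point theorem,
and uses no model solution and no linearization.

\medskip
\noindent{\bf Keywords:} Lane--Emden equation; Boundary singularities; Mean value
inequality; Fixed point theorem

\medskip
\noindent{\bf Mathematics Subject Classification:} 35J61, 35B09, 35B45
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega$ is a smooth bounded domain in $\R^N$, $N\ge2$, and
$d(x)=\operatorname{dist}(x,\partial\Omega)$. For $p>1$ we consider the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
-\Delta u&=u^p &&\text{in }\Omega,\\
u&>0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
A positive function $u$ is a \emph{very weak solution} of \eqref{eq:main} if $u$
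and $d\,u^p$ are integrable in $\Omega$ and
\begin{equation}\label{eq:veryweak}
\int_\Omega(u\Delta v+u^pv)\,dx=0
\quad\text{whenever } v\in C^2(\cl)\text{ vanishes on }\partial\Omega.
\end{equation}

Two exponents govern the problem:
\[
p_c=\frac{N+1}{N-1},\qquad p_s=\frac{N+2}{N-2}\quad(p_s=+\infty\text{ if }N=2).
\]
Below $p_c$ every very weak solution is classical, see \cite{BT,QS}. From $p_c$
on, singularities of the following kind may appear on the boundary.

\begin{definition}[\cite{DMP}]
For $y\in\partial\Omega$, let $\Gamma_\alpha(y)$ be the cone of points $x$ such
that $x-y$ makes an angle at most $\alpha$ with the inner normal at $y$. We write
$u(x)\to+\infty$ as $x\to y$ nontangentially if this limit holds within
$\Gamma_\alpha(y)$ for each $\alpha\in[0,\pi/2)$.
\end{definition}

Del Pino, Musso and Pacard \cite{DMP} found very weak solutions with this
behavior at finitely many prescribed points when $p\ge p_c$ is close to $p_c$.
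They conjectured that such solutions exist for all $p\in[p_c,p_s)$. Ao, Katayama
and Wei \cite{AKW} confirmed this for $N\ge3$ and $p$ outside a locally finite
subset of $(p_c,p_s)$. The full conjecture was proved by Song and Zou
\cite[Theorem~1.3]{SZ}. Our purpose is to give a simpler proof of their theorem,
which we state as follows.

\begin{theorem}\label{thm:main}
Let $p\in[p_c,p_s)$ and let $S=\{y_1,\dots,y_k\}$ be a set of $k\ge1$ points of
$\partial\Omega$. For every sufficiently small $\tau>0$, problem \eqref{eq:main}
has a very weak solution $u\in C^2(\cl\setminus S)$ such that
$\int_\Omega u\,dx=k\tau$ and
\[
u(x)\to+\infty\quad\text{as }x\to y_i\text{ nontangentially},\qquad i=1,\dots,k.
\]
In particular, there are infinitely many solutions with these singularities.
\end{theorem}

All the nonlinear estimates in the proof come from one inequality. It says that
solutions of the subcritical equation are controlled by their averages, as
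subharmonic functions are, and that a bounded error inside the nonlinearity does
no harm.

\begin{proposition}\label{prop:mean}
Let $1<p<p_s$. There is $C_0=C_0(\Omega,p)>0$ with the following property. Let
$x\in\Omega$, $0<r\le1$, $t>0$ and $A\ge0$. Let $w\ge0$ be a continuous function
on $\cl\cap\overline{B_r(x)}$ which vanishes on
$\partial\Omega\cap\overline{B_r(x)}$. Suppose that, for some measurable $g\ge0$,
\[
-\Delta w=t\,g^p\quad\text{and}\quad|g-w|\le A\qquad\text{in }\Omega\cap B_r(x),
\]
the equation holding in the sense of distributions. Then
\begin{equation}\label{eq:mean}
w(x)\le C_0\Big(A+r^{-N}\int_{\Omega\cap B_r(x)}w\Big).
\end{equation}
\end{proposition}

We prove this in Section~\ref{sec:mean} by one rescaling argument. The idea for
Theorem~\ref{thm:main} is then to prescribe the mass of each singularity rather
than its shape. We divide $\Omega$ into $k$ cells, one for each $y_i$, and ask
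that a weighted integral of $u^p$ over each cell be equal to $\tau$. For a
solution of size $\tau$ in $L^1$ that is bounded near $y_i$, this integral is
only $O(\tau^p)$, so the requirement forces a singularity at every $y_i$
(Subsection~\ref{sub:mass}). In Subsection~\ref{sub:approx} we solve a regular
problem in which the missing mass is supplied by sources close to the points
$y_i$. In Subsection~\ref{sub:limit} we let the sources concentrate. They
disappear in the limit, because for $p\ge p_c$ the equation cannot carry a Dirac
mass on the boundary. The nontangential limits are obtained in
Subsection~\ref{sub:proof}, again from \eqref{eq:mean}.

The proofs in \cite{DMP,AKW,SZ} first construct a singular model solution and
then glue copies of it into $\Omega$. In \cite{SZ} this involves the uniqueness
and non-degeneracy of a profile on the half sphere, a Fredholm index computation
in weighted spaces, a continuation in $p$ starting from the solutions of
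\cite{DMP}, and a mod-$2$ degree argument for an inner-outer system. The case
$p=p_c$ is quoted there from \cite{DMP}. None of this is needed here. Apart from
linear elliptic theory and the fixed point theorem, we quote only the two
classical Liouville theorems, which \cite{SZ} uses as well. On the other hand, we
do not construct the half-space solutions of \cite{AKW,SZ}, which are of
independent interest.

Several of our tools are borrowed. The rescaling method is due to Gidas and
Spruck \cite{GS2}. Its use for local universal bounds follows Pol\'a\v cik,
Quittner and Souplet \cite{PQS} and, at the boundary, Bidaut-V\'eron, Ponce and
V\'eron \cite{BPV}; we replace their doubling lemma by the familiar device of
maximizing a weighted function. For $A=0$, inequality \eqref{eq:mean} is a
standard consequence of such bounds. Deriving existence from a priori estimates
by a fixed point argument is classical, see for instance \cite{BT}. The
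obstruction to boundary Dirac masses for $p\ge p_c$ is known from the work of
Bidaut-V\'eron and Vivier \cite{BV}. What appears to be new is the approximate
problem with prescribed masses, together with the short derivation of the
nontangential limits from \eqref{eq:mean}.

\section{The mean value inequality: proof of Proposition~\ref{prop:mean}}
\label{sec:mean}

We use the Liouville theorems of Gidas and Spruck \cite{GS1,GS2} in the following
form; see also \cite{Dancer} and \cite[Theorems~8.1 and~8.2]{QSbook}.

\begin{theorem}\label{thm:liouville}
Let $N\ge2$, $1<p<p_s$, and let $D$ be $\R^N$ or a half-space. If $v\ge0$ is a
bounded classical solution of $-\Delta v=v^p$ in $D$ with $v=0$ on $\partial D$,
then $v\equiv0$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Multiplying $w$, $g$ and $A$ by $t^{1/(p-1)}$, we may assume that $t=1$. We
extend $w$ by zero outside $\Omega$. If no constant $C_0$ works, there are
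$x_n,r_n,A_n,w_n,g_n$ as in the statement with
\[
r_n^Nw_n(x_n)>n\Big(r_n^NA_n+\int_{B_{r_n}(x_n)}w_n\Big).
\]
Let $z_n\in\Omega$ be a point where $(r_n-|z-x_n|)^Nw_n(z)$ attains its positive
maximum over $\overline{B_{r_n}(x_n)}$. Put $M_n=w_n(z_n)$ and
$\rho_n=\frac12(r_n-|z_n-x_n|)$. By maximality,
$(2\rho_n)^NM_n\ge r_n^Nw_n(x_n)$. Since $2\rho_n\le r_n$, this gives
\begin{equation}\label{eq:selection}
A_n<\frac{M_n}{n},\qquad \int_{B_{r_n}(x_n)}w_n<\frac{(2\rho_n)^NM_n}{n}.
\end{equation}
Maximality also gives $w_n\le2^NM_n$ in $B_{\rho_n}(z_n)$, because
$r_n-|z-x_n|\ge\rho_n$ there. Now set
\[
\lambda_n=\min\big\{\rho_n,M_n^{-(p-1)/2}\big\},\qquad
R_n=\frac{\rho_n}{\lambda_n}\ge1,\qquad
D_n=\frac{\Omega-z_n}{\lambda_n},
\]
and, for $\xi\in B_{R_n}(0)$,
\[
v_n(\xi)=\frac{w_n(z_n+\lambda_n\xi)}{M_n},\qquad
h_n(\xi)=\frac{g_n(z_n+\lambda_n\xi)}{M_n}.
\]
Then $0\le v_n\le2^N$, $v_n(0)=1$, $v_n=0$ outside $D_n$, and
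\[
-\Delta v_n=\lambda_n^2M_n^{p-1}h_n^p,\qquad|h_n-v_n|\le\frac1n
\qquad\text{in }D_n\cap B_{R_n}(0).
\]
As $\lambda_n^2M_n^{p-1}\le1$, the right-hand side of the equation is uniformly
bounded. As $\lambda_n\le1$, the domains $D_n$ are uniformly smooth. The interior
and boundary $W^{2,q}$ estimates with $q>N$ \cite[Chapter~9]{GT} therefore show
that $v_n$ is Lipschitz in $B_{R_n-1/2}(0)$, with a constant independent of $n$.
Using $v_n(0)=1$ and \eqref{eq:selection}, we find $c>0$ such that
\[
c\le\int_{B_{1/2}(0)}v_n<\frac{(2R_n)^N}{n}\qquad\text{for all }n.
\]
Hence $R_n\to\infty$. It follows that $\lambda_n\to0$ and that
$\lambda_n^2M_n^{p-1}=1$ for large $n$. Along a subsequence, $D_n$ converges
locally to a set $D$ which is $\R^N$ or a half-space, and $v_n$ converges locally
uniformly in $\R^N$ to a function $v$ with
\[
0\le v\le2^N,\qquad v(0)=1,\qquad-\Delta v=v^p\ \text{ in }D,\qquad
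v=0\ \text{ outside }D.
\]
By elliptic regularity $v$ is a classical solution in $D$. This contradicts
Theorem~\ref{thm:liouville}.
\end{proof}

\section{The singular solutions: proof of Theorem~\ref{thm:main}}

From now on $p\in[p_c,p_s)$ and $S$ are fixed.

\subsection{Green potentials and masses}\label{sub:mass}

Let $G(x,z)$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, and write
$G[f](x)=\int_\Omega G(x,z)f(z)\,dz$. With $s=d(x)d(z)/|x-z|^2$, it is classical
that $G(x,z)$ lies between two positive multiples of $|x-z|^{2-N}\min\{1,s\}$ if
$N\ge3$ \cite{Widman,Zhao}, and of $\log(1+s)$ if $N=2$
\cite[Theorem~6.23]{CZ}. We need only two consequences: for $x,z\in\Omega$ and
$y\in\partial\Omega$,
\begin{align}
G(x,z)&\le C\min\Big\{\frac{d(z)}{|x-z|^{N-1}},\frac{d(x)d(z)}{|x-z|^N}\Big\},
\label{eq:upper}\\
G(x,z)&\ge c\,\frac{d(x)d(z)}{(|x-y|+|z-y|)^N}.\label{eq:lower}
\end{align}
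For \eqref{eq:upper} one uses $d(x)\le d(z)+|x-z|$. For \eqref{eq:lower} one uses
that $\min\{1,s\}$ and $\log(1+s)$ are at least $s/(1+s)$, and that $d(x)$,
$d(z)$ and $|x-z|$ are at most $|x-y|+|z-y|$. We also note that, for
$\alpha<\pi/2$, the points $x\in\Gamma_\alpha(y)\setminus\{y\}$ close to $y$ lie
in $\Omega$ and satisfy
\begin{equation}\label{eq:cone}
d(x)\ge c_\alpha|x-y|,\qquad c_\alpha>0.
\end{equation}

Let $\varphi=G[1]$. By Hopf's lemma, $c\,d\le\varphi\le C\,d$. If $f\ge0$ and
$\varphi f\in L^1(\Omega)$, the symmetry of $G$ gives
\begin{equation}\label{eq:L1}
\int_\Omega G[f]=\int_\Omega\varphi f,
\end{equation}
and $-\Delta G[f]=f$ in the sense of distributions. Such potentials also have the
following property.
\begin{itemize}
\item[(C)] If $f$ is bounded near a point $x_0\in\cl$, then, near $x_0$, the
function $G[f]$ is continuous up to the boundary and vanishes on
$\partial\Omega$.
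\end{itemize}
Indeed, $f$ is the sum of a bounded function and a function vanishing near $x_0$.
For the first, (C) is standard. For the second it follows from \eqref{eq:upper}
and dominated convergence.

Fix $\rho\in(0,1]$ such that $|y_i-y_j|>4\rho$ for $i\ne j$. Divide $\Omega$ into
disjoint cells $\Omega_1,\dots,\Omega_k$ by assigning each point to the nearest
$y_i$, with ties going to the smallest index. Then
\begin{equation}\label{eq:cells}
\Omega\cap B_\rho(y_i)\subset\Omega_i,\qquad
\overline{B_\rho(x)}\cap\overline{B_\rho(y_j)}=\emptyset
\quad\text{for }x\in\Omega_i,\ j\ne i.
\end{equation}
The \emph{mass} of a function $u$ in the $i$th cell is
\[
m_i(u)=\int_{\Omega_i}\varphi\,|u|^p .
\]
Since $p>1$, every sufficiently small $\tau>0$ satisfies
\begin{equation}\label{eq:tau}
\big(C_0\rho^{-N}k\tau\big)^p\int_\Omega\varphi<\tau.
\end{equation}
We fix any such $\tau$; no other smallness condition will be needed.

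\begin{lemma}\label{lem:gap}
Let $u=G[f]$, where $f\ge0$ and $\int_\Omega\varphi f=k\tau$. Suppose that, for
some index $i$ and some $t>0$, the function $f$ is bounded and equal to $tu^p$ in
$\Omega\setminus\bigcup_{j\ne i}B_\rho(y_j)$. Then $m_i(u)<\tau$.
\end{lemma}

\begin{proof}
Let $x\in\Omega_i$. By \eqref{eq:cells} and (C), Proposition~\ref{prop:mean}
applies in $B_\rho(x)$ with $w=g=u$ and $A=0$. Together with \eqref{eq:L1}, it
gives $u(x)\le C_0\rho^{-N}k\tau$. Now use \eqref{eq:tau}.
\end{proof}

\subsection{An approximate problem with prescribed masses}\label{sub:approx}

For $0<\ep<\rho$, let $\psi_{i,\ep}$ be the multiple of the characteristic
function of $\Omega\cap B_\ep(y_i)$ for which $\int_\Omega\varphi\,\psi_{i,\ep}=1$.

\begin{proposition}\label{prop:approx}
For each $\ep\in(0,\rho)$ there is a nonnegative $u_\ep\in C(\cl)$ such that
$m_i(u_\ep)<\tau$ for all $i$ and
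\[
u_\ep=G[f_\ep],\qquad
f_\ep=u_\ep^p+\sum_{i=1}^k\big(\tau-m_i(u_\ep)\big)\psi_{i,\ep}.
\]
In particular, $f_\ep\ge0$, $\int_{\Omega_i}\varphi f_\ep=\tau$ for all $i$, and
$\int_\Omega u_\ep=k\tau$.
\end{proposition}

\begin{proof}
For $u\in C(\cl)$ define
\[
\theta(u)=\frac{\tau}{\max\{\tau,m_1(u),\dots,m_k(u)\}},\qquad
F(u)=\theta(u)|u|^p+\sum_{i=1}^k\big(\tau-\theta(u)m_i(u)\big)\psi_{i,\ep}.
\]
The coefficient of each $\psi_{i,\ep}$ lies in $[0,\tau]$, so $F(u)\ge0$, and
$\int_{\Omega_i}\varphi F(u)=\tau$ for all $i$. The map
$F:C(\cl)\to L^\infty(\Omega)$ is continuous and bounded on bounded sets. Hence
$T(u)=G[F(u)]$ is a continuous compact map of $C(\cl)$ into itself. By the
Leray--Schauder theorem \cite[Theorem~11.3]{GT}, such a map has a fixed point
provided that the solutions of $u=\sigma T(u)$, $0<\sigma\le1$, form a bounded
set.

Let $u$ be such a solution. Then $u\ge0$, and $\int_\Omega u\le k\tau$ by
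\eqref{eq:L1}. The function $w=\sigma\theta(u)G[u^p]$ satisfies
\[
0\le u-w\le A:=\tau\sum_{i=1}^k\|G[\psi_{i,\ep}]\|_{L^\infty(\Omega)}.
\]
Proposition~\ref{prop:mean}, with $g=u$, $t=\sigma\theta(u)$ and $r=1$, gives
$u\le A+C_0(A+k\tau)$ in $\Omega$. This bound does not depend on $u$ or $\sigma$,
so $T$ has a fixed point $u_\ep\ge0$.

Choose $i$ for which $m_i(u_\ep)$ is largest, and suppose that
$m_i(u_\ep)\ge\tau$. Then $\theta(u_\ep)m_i(u_\ep)=\tau$, so the coefficient of
$\psi_{i,\ep}$ in $F(u_\ep)$ vanishes. Lemma~\ref{lem:gap} applies with
$t=\theta(u_\ep)$ and gives $m_i(u_\ep)<\tau$, a contradiction. Thus all the
masses are smaller than $\tau$. Consequently $\theta(u_\ep)=1$ and
$F(u_\ep)=f_\ep$.
\end{proof}

\subsection{Passage to the limit}\label{sub:limit}

The assumption $p\ge p_c$ enters only in the next proof.

\begin{proposition}\label{prop:limit}
There is a function $u\in C^2(\cl\setminus S)$, positive in $\Omega$, such that
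\[
u=G[u^p],\qquad m_i(u)=\tau\quad\text{for }i=1,\dots,k.
\]
\end{proposition}

\begin{proof}
We have $\int_\Omega u_\ep=k\tau$, and $-\Delta u_\ep=u_\ep^p$ away from the
balls $B_\ep(y_i)$. By Proposition~\ref{prop:mean} with $A=0$, the functions
$u_\ep$ stay bounded on each compact subset of $\cl\setminus S$ as $\ep\to0$. By
the $W^{2,q}$ and Schauder estimates, along a sequence $\ep\to0$ they converge in
$C^2_{\rm loc}(\cl\setminus S)$ to a function $u\ge0$. In particular,
$f_\ep\to u^p$ uniformly outside every neighborhood of $S$.

By Fatou's lemma, $a_i:=\tau-m_i(u)\ge0$. We claim that $a_i=0$. For $0<r<\rho$,
\[
\int_{\Omega\cap B_r(y_i)}\varphi f_\ep
=\tau-\int_{\Omega_i\setminus B_r(y_i)}\varphi f_\ep
\ \longrightarrow\ \tau-\int_{\Omega_i\setminus B_r(y_i)}\varphi u^p\ \ge\ a_i.
\]
Given $x\in\Omega\cap B_\rho(y_i)$, we take $r=|x-y_i|$ and use \eqref{eq:lower}
to get
\[
u(x)\ge\liminf_{\ep\to0}\int_{\Omega\cap B_r(y_i)}G(x,z)f_\ep(z)\,dz
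\ge c\,a_i\,\frac{d(x)}{|x-y_i|^N}.
\]
By \eqref{eq:cone}, it follows that
$\varphi u^p\ge c\,a_i^p\,|x-y_i|^{1-(N-1)p}$ in $\Gamma_{\pi/4}(y_i)$ near
$y_i$. Since $p\ge p_c$, the exponent is at most $-N$, so this power is not
integrable near the vertex of the cone. As $m_i(u)<\infty$, we conclude that
$a_i=0$.

The nonnegative functions $\varphi f_\ep$ thus converge pointwise to
$\varphi u^p$ and have the same integral $k\tau$ as their limit. By Scheff\'e's
lemma they converge in $L^1(\Omega)$, and \eqref{eq:L1} yields
\[
\int_\Omega\big|u_\ep-G[u^p]\big|\le\int_\Omega\varphi\,|f_\ep-u^p|\to0.
\]
Hence $u=G[u^p]$ in $\Omega$, both sides being continuous there. Since
$u\not\equiv0$, this identity shows that $u>0$ in $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

It remains to show that $u$ cannot be unbounded near $y_i$ without tending to
infinity in every cone. This could be read off from the classification of
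isolated singularities in \cite{BPV}, but Proposition~\ref{prop:mean} gives a
direct proof.

\begin{lemma}\label{lem:bounded}
Let $u$ be given by Proposition~\ref{prop:limit}. Suppose that, for some $i$ and
some $\alpha<\pi/2$, the function $u$ is bounded along a sequence
$x_n\in\Omega\cap\Gamma_\alpha(y_i)$ converging to $y_i$. Then $u$ is bounded in
$\Omega_i$.
\end{lemma}

\begin{proof}
Write $y=y_i$, $B_r=B_r(y)$ and $r_n=|x_n-y|$. We may assume that $r_n<\rho$ and,
by \eqref{eq:cone}, that $d(x_n)\ge c\,r_n$. All constants below are independent
of $n$.

\emph{Step 1: a bound on the spheres $\partial B_{r_n}$.} For $r=r_n$ and
$z\in\Omega$ we have
\begin{equation}\label{eq:average}
\int_{\Omega\cap B_{2r}}G(x,z)\,dx
\le C\,\frac{r^{N+1}d(z)}{(r+|z-y|)^N}\le C\,r^NG(x_n,z).
\end{equation}
Indeed, if $|z-y|\le4r$, then $B_{2r}\subset B_{6r}(z)$, and the first bound in
\eqref{eq:upper} shows that the integral is at most $Cr\,d(z)$. If $|z-y|>4r$, we
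use the second bound in \eqref{eq:upper}, with $d(x)\le2r$ and
$|x-z|\ge|z-y|/2$. This proves the first inequality in \eqref{eq:average}. The
second follows from \eqref{eq:lower}.

Multiplying \eqref{eq:average} by $u^p(z)$ and integrating in $z$, we obtain
\[
\int_{\Omega\cap B_{2r_n}}u\le C\,r_n^N\,u(x_n)\le C\,r_n^N.
\]
For $x\in\Omega\cap\partial B_{r_n}$, the closed ball $\overline{B_{r_n/2}(x)}$
lies in $B_{2r_n}\setminus S$. Proposition~\ref{prop:mean}, applied in this ball
with $w=g=u$ and $A=0$, gives a constant $K$ such that
\begin{equation}\label{eq:spheres}
u\le K\quad\text{on }\Omega\cap\partial B_{r_n},\quad\text{for all }n.
\end{equation}

\emph{Step 2: a bound in the whole cell.} Let $g_n=u$ in
$\Omega\setminus B_{r_n}$ and $g_n=0$ in $\Omega\cap B_{r_n}$, and split
\[
u=w_n+\widetilde w_n,\qquad w_n=G[g_n^p],\qquad\widetilde w_n=G[u^p-g_n^p].
\]
Both terms are nonnegative, so by \eqref{eq:spheres} both are at most $K$ on
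$\Omega\cap\partial B_{r_n}$. The function $w_n$ is harmonic in
$\Omega\cap B_{r_n}$, and $\widetilde w_n$ is harmonic in
$\Omega\setminus\overline{B_{r_n}}$. The density $g_n^p$ is bounded away from the
points $y_j$, $j\ne i$, and the density $u^p-g_n^p$ is bounded away from $y$. By
(C), each of the two functions is therefore continuous on the closure of the
region just named, and vanishes on the part of this closure lying in
$\partial\Omega$. The maximum principle gives $w_n\le K$ in $\Omega\cap B_{r_n}$
and $\widetilde w_n\le K$ in $\Omega\setminus B_{r_n}$. In other words,
\[
-\Delta w_n=g_n^p,\qquad|g_n-w_n|\le K\qquad\text{in }\Omega.
\]

Now let $x\in\Omega_i$ and take $n$ with $r_n<|x-y|$. By \eqref{eq:cells} and
(C), Proposition~\ref{prop:mean} applies to $w_n$ in $B_\rho(x)$ with $A=K$.
Since $\int_\Omega w_n\le\int_\Omega u=k\tau$, we get
\[
u(x)=g_n(x)\le K+w_n(x)\le K+C_0\big(K+\rho^{-N}k\tau\big).\qedhere
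\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau$ satisfy \eqref{eq:tau}, and let $u\in C^2(\cl\setminus S)$ be the
positive function given by Proposition~\ref{prop:limit}.

\emph{The very weak formulation.} By \eqref{eq:L1},
$\int_\Omega u=\int_\Omega\varphi u^p=k\tau$, so $u$ and $d\,u^p$ are integrable.
If $v\in C^2(\cl)$ vanishes on $\partial\Omega$, then $v=G[-\Delta v]$, and
Fubini's theorem gives
\[
-\int_\Omega u\,\Delta v=\int_\Omega G[u^p]\,(-\Delta v)
=\int_\Omega u^p\,G[-\Delta v]=\int_\Omega u^pv.
\]
This is \eqref{eq:veryweak}.

\emph{The nontangential limits.} Suppose that $u$ does not tend to $+\infty$
nontangentially at some $y_i$. By Lemma~\ref{lem:bounded}, $u$ is bounded near
$y_i$. Being continuous on $\cl\setminus S$, it is then bounded in
$\Omega\setminus\bigcup_{j\ne i}B_\rho(y_j)$. Lemma~\ref{lem:gap}, with $f=u^p$
and $t=1$, gives $m_i(u)<\tau$. This contradicts $m_i(u)=\tau$.

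Finally, different values of $\tau$ give different solutions, since
$\int_\Omega u=k\tau$.
\end{proof}

\begin{remark}
The construction does not prescribe the profile of the singularities, but the
profile is determined afterwards by \cite[Theorems~1.2 and~1.3]{BPV}. For
$p\in(p_c,p_s)$ our solutions behave near $y_i$ like $|x-y_i|^{-2/(p-1)}$ times
the same function on the half sphere as the solutions of \cite{SZ}. For $p=p_c$
there is a logarithmic correction. These facts were not used above.
\end{remark}

\end{document}
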